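\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theoA}{Theorem}
\newtheorem{corA}[theoA]{Corollary}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\def\G{\mathbf G}\def\H{\mathbf H}\def\K{\mathbf K}\def\L{\mathbf L}
\def\M{\mathbf M}\def\T{\mathbf T}\def\X{\mathbf X}\def\Y{\mathbf Y}
\def\R{\mathbf R}\def\n{\mathbf N}\def\c{\mathbf C}\def\z{\mathbf Z}
\def\E{\mathcal E}\def\D{\mathcal D}\def\A{\mathcal A}\def\P{\mathcal P}
\def\irr{\mathrm{Irr}}\def\bl{\mathrm{bl}}\def\Ind{\mathrm{Ind}}
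\def\aut{\mathrm{Aut}_{\mathbb F}}\def\Br{\mathrm{Br}}
\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}

\title{\bf Generalized Harish-Chandra series and Clifford theory\\ for arbitrary reductive groups and primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We parametrize the $e$-Harish-Chandra series of every finite reductive group in a way that respects character defects, automorphisms and Clifford theory. Nothing is assumed about the type, the centre, the non-defining prime or the extendibility of characters. This removes the hypotheses from theorems of Rossi, proves the non-blockwise form of his inductive condition in full, and extends the parametrization to disconnected groups. The blockwise form of the condition is false as stated. For simple simply connected groups we prove it at every non-defining prime $\ell$, including $2$ and the bad primes, whenever the Levi subgroup is the connected centralizer of the $\ell$-part of its centre.
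\end{abstract}

\tableofcontents

\section{Introduction}

The inductive conditions for the local-global conjectures ask for character bijections that commute with automorphisms and preserve Clifford theory. For groups of Lie type in non-defining characteristic, the natural source of such bijections is the generalized Harish-Chandra theory of Brou\'e--Malle--Michel \cite{BMM93}. Rossi \cite{Ros22} formulated the compatibility one should expect and proved it in special cases. Here we treat the general case.

Let $\G$ be a connected reductive group over an algebraic closure $\mathbb F$ of $\mathbb F_p$, with a Frobenius endomorphism $F$ defining an $\mathbb F_q$-structure. Let $\ell\neq p$ be any prime, and let $e$ be the order of $q$ modulo $\ell$, or modulo $4$ if $\ell=2$. For an $e$-cuspidal pair $(\L,\lambda)$, we write $\E(\G^F,(\L,\lambda))$ for the set of constituents of $\R_\L^\G(\lambda)$, and $W_\G(\L,\lambda)^F=\n_\G(\L)^F_\lambda/\L^F$. The group $\aut(\G^F)$ consists of the automorphisms induced by bijective endomorphisms of $\G$ commuting with $F$.

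For unipotent $\lambda$, the series is parametrized by $\irr(W_\G(\L,\lambda)^F)$ in \cite[Theorem 3.2]{BMM93}. Theorem A of \cite{Ros22} gives an equivariant parametrization for all $\lambda$, provided that $\z(\G)$ is connected and $[\G,\G]$ is simple and not of type $\mathbf E_6$, $\mathbf E_7$ or $\mathbf E_8$. Our first result needs none of these hypotheses.

\begin{theoA}\label{A}
Let $\G$ be any connected reductive group. For all $F$-stable Levi subgroups $\K$ of $\G$ and all $e$-cuspidal pairs $(\L,\lambda)$ of $\K$ there are bijections
\[I^\K_{(\L,\lambda)}:\irr\left(W_\K(\L,\lambda)^F\right)\to\E\left(\K^F,(\L,\lambda)\right)\]
with the following properties.
\begin{enumerate}
\item For each $\sigma\in\aut(\G^F)_{\K,(\L,\lambda)}$ there is a linear character $\delta_\sigma$ such that $I^\K_{(\L,\lambda)}(\eta)^\sigma=I^\K_{(\L,\lambda)}(\eta^\sigma\delta_\sigma)$ for all $\eta$. If $\z(\K)$ is connected, then $\delta_\sigma=1$.
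\item $I^\K_{(\L,\lambda)}(\eta)(1)_\ell=|\K^F:\n_\K(\L)^F_\lambda|_\ell\,\lambda(1)_\ell\,\eta(1)_\ell$.
\item $I^\K_{(\L,\lambda)}(\eta)\,\wh z=I^\K_{(\L,\lambda\wh z)}(\eta)$ for the linear character $\wh z$ attached to any $z\in\z(\K^*)^{F}$.
\end{enumerate}
\end{theoA}

The twist $\delta_\sigma$ cannot be avoided. In $\mathrm{SL}_2(q)$ with $q$ odd, take a character of order $2$ of the split torus. A diagonal automorphism centralizes the relative Weyl group but interchanges the two characters in the series. The twist disappears when the relative Weyl group is replaced by the normalizer of $\L$, and then Clifford theory is preserved too. This is our main result.

\begin{theoA}\label{B}
Let $\G$ be any connected reductive group and $X=\G^F\rtimes\aut(\G^F)$. For every $e$-cuspidal pair $(\L,\lambda)$ there is an $\aut(\G^F)_{(\L,\lambda)}$-equivariant bijection
\[\Omega:\E\left(\G^F,(\L,\lambda)\right)\to\irr\left(\n_\G(\L)^F\mid\lambda\right)\]
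that preserves $\ell$-defects and such that, for every $\chi$, the character triples
\begin{equation}\label{triples}
\left(X_\chi,\G^F,\chi\right)\quad\text{and}\quad\left(\n_{X_\chi}(\L),\n_\G(\L)^F,\Omega(\chi)\right)
\end{equation}
are $\G^F$-central isomorphic.
\end{theoA}

Thus \cite[Condition 2.7]{Ros22} always holds, and \cite[Theorem B]{Ros22} holds without its assumptions on $\G$, on $\ell$ and on extension maps. We can even drop the connectedness of the group.

\begin{corA}\label{C}
Let $\X$ be a possibly disconnected reductive group with Frobenius endomorphism $F$, and let $(\L,\lambda)$ be an $e$-cuspidal pair of $\G=\X^\circ$. There is a defect preserving bijection
\[\irr\left(\X^F\mid\E(\G^F,(\L,\lambda))\right)\to\irr\left(\n_\X(\L)^F\mid\lambda\right)\]
which is equivariant for all bijective endomorphisms of $\X$ that commute with $F$ and fix $(\L,\lambda)$.
\end{corA}

Condition C of \cite{Ros22} asks that the triples \eqref{triples} be $\G^F$-\emph{block} isomorphic in the sense of \cite[Definition 3.6]{Spa17}. This fails for $\mathrm{SL}_3(4)$ and $\ell=3$, because there $\L$ is not determined by the $\ell$-part of its centre (Example \ref{counter}). For the groups relevant to the inductive conditions, this is the only possible obstruction.

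\begin{theoA}\label{D}
Let $\G$ be simple and simply connected, let $\ell\ne p$ be any prime, and suppose that $\L=\c^\circ_\G(\z(\L)^F_\ell)$. Then $\Omega$ can be chosen so that the triples \eqref{triples} are $\G^F$-block isomorphic.
\end{theoA}

The hypothesis on $\L$ is automatic for $\ell$ in the set $\Gamma(\G,F)$ of \cite{Ros22}, by \cite[Proposition 13.19]{CE04}. It also holds, for example, for all $\L$ when $\G=\mathrm{Sp}_{2n}$ and $\ell=2$. By contrast, \cite[Theorem D]{Ros22} requires $\ell\in\Gamma(\G,F)$ and $\ell\geq5$, excludes type $\mathbf E$, and assumes three extendibility conditions and two conditions on the block. We do not prove the blockwise statement for general reductive groups, and we make no claim that our bijections intertwine Lusztig induction with ordinary induction.

Besides \cite{Ros22}, the closest earlier results are those of Brough--Sp\"ath \cite{BS20} and Brough \cite{Bro22} in types $\mathbf A$ and $\mathbf C$, of Rossi \cite{Ros23} for unipotent characters, and of Malle--Sp\"ath \cite{MS16} for $e=1$, where twists like $\delta_\sigma$ already occur. For minimal $e$-split Levi subgroups, the relevant local conditions are part of the proof of the McKay conjecture \cite{CS24}.

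We use three substantial results: Cotner's Mackey formula and base change theorem \cite{Cot26}, condition $\mathrm A(\infty)$ of Cabanes and Sp\"ath (Theorem \ref{Ainfty}), and the inductive blockwise Alperin weight condition in type $\mathbf A$ \cite{FLZ23}. The local extendibility problem is solved uniformly with braid groups. The central difficulty is then to find characters satisfying $\mathrm A(\infty)$ \emph{inside a prescribed series}. We do this by a base change that turns each series into part of a block for an auxiliary large prime.

Section \ref{sec:prel} sets up base change and a convenient language for character triples. Section \ref{sec:conn} treats groups with connected centre, and Section \ref{sec:ext} treats stabilizers and extendibility. Theorems \ref{A} and \ref{B} and Corollary \ref{C} are proved in Section \ref{sec:main}, and Theorem \ref{D} in Section \ref{sec:blocks}.

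\section{Preliminaries}\label{sec:prel}

The Mackey formula holds in every connected reductive group \cite[Theorem 1.1]{Cot26}. In particular $\R_\L^\G$ does not depend on a parabolic subgroup.

\subsection{Regular embeddings and automorphisms}\label{sec:aut}

Let $\G\le\G'$ be connected reductive groups with the same derived subgroup. For an $F$-stable Levi subgroup $\L$ of $\G$, put $\L'=\L\z(\G')$. Then $\G'^F=\G^F\L'^F$, and restriction from $\G'^F$ to $\G^F$ is multiplicity free \cite{Lus88}. So every $\chi\in\irr(\G^F)$ extends to $\G'^F_\chi$.

Now let $\G$ be simple and simply connected, with an $F$-stable pinning. Let $\wh E$ be the centralizer of $F$ in the infinite group generated by the field and graph endomorphisms of $\G$, including the exceptional ones. Put $E=\wh E/\langle F\rangle$. Fix a regular embedding $\G\le\wt\G$ on which $\wh E$ acts. Then $\aut(\G^F)=\wt\G^FE/\z(\wt\G^F)$. We write
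\[\mathcal K=\irr(\wt\G^F/\G^F),\qquad A=\wt\G^F/\G^F\z(\wt\G^F)\simeq\z(\G)/[\z(\G),F].\]

The element $F$ is central in $\G^F\wh E$, and some homomorphism $\wh E\to\mathbb Z$ does not vanish on it. Hence an irreducible representation of a subgroup containing $F$ becomes trivial on $F$ after a twist by a linear character of $\wh E$. So extendibility questions may be decided in $\G^F\wh E$ instead of $\G^FE$.

\begin{defin}
Let $O$ be a $\wt\G^F$-orbit in $\irr(\G^F)$. We call $\chi\in O$ \emph{distinguished} if it is $E_O$-invariant and extends to $\G^FE_O$. Similarly, a member of an $\n_{\wt\G}(\L)^F$-orbit $O'$ in $\irr(\n_\G(\L)^F)$ is \emph{distinguished} if it extends to $(\G^FE)_{\L,O'}$.
\end{defin}

\begin{theo}[Condition $\mathrm A(\infty)$, \cite{CS17a,CS17b,CS19,Spa23}]\label{Ainfty}
Every $\wt\G^F$-orbit in $\irr(\G^F)$ contains a distinguished character.
\end{theo}

\subsection{Base change and $e$-Harish-Chandra series}\label{sec:bc}

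Let $\G$ be connected reductive. Choose a large prime $r$ that is congruent to $1$ modulo the order of $q^{-1}F$ on the cocharacters of each $F$-stable maximal torus. For an $F$-stable subgroup $\H$, put $\dot H=\H^{F^r}$. Every $F^r$-stable Levi subgroup is $\dot G$-conjugate to an $F$-stable one, and the latter is $e$-split for $F$ if and only if it is so for $F^r$. If $g\in\dot G$ conjugates an $F$-stable Levi subgroup $\L$ to another one, then the coset $\L g$ is $F$-stable because $r$ is large. So this coset meets $\G^F$.

The map $F$ acts coprimely on $\dot G$. Let $\chi\mapsto\dot\chi$ be the Glauberman correspondence $\irr(\G^F)\to\irr(\dot G)^F$. It is equivariant and respects lying over characters of normal subgroups \cite[Theorem 13.29]{Isa76}. By \cite[Theorem 1.2]{Cot26}, after signs are inserted it commutes with all Lusztig inductions and restrictions.

Let $t$ be a primitive prime divisor of $q^{er}-1$. Then $t>r$, $t\nmid|\G^F|$, and $q^r$ has order $e$ modulo $t$. Since $t$ is large, the centralizers in $\G$ of the $t$-elements of $\dot G$ are exactly the $e$-split Levi subgroups of $(\G,F^r)$ (see \cite[Section 13.2]{CE04}). By \cite[Lemma 3.3]{Cot26}, each $\dot\chi$ lies in the union $\E(\dot G,t')$ of the Lusztig series of $t'$-elements. The characters in $\E(\dot G,t')$ are trivial on central $t$-elements, and they are linearly independent on $t$-regular elements \cite{Gec93}. If $\M=\c_\G(y)$ for a $t$-element $y$, the character formula gives
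\begin{equation}\label{dy}
\dot\chi(yu)={}^*\R_\M^\G(\dot\chi)(u)\qquad\text{for all $t$-regular }u\in\dot M .
\end{equation}

Hence $\chi$ is $e$-cuspidal if and only if $\dot\chi$ vanishes on all elements with non-central $t$-part. Equivalently, $\dot\chi$ has $t$-defect zero as a character of $\dot G/\z(\dot G)_t$. So if $(\L,\lambda)$ is an $e$-cuspidal pair and $D=\z(\dot L)_t$, then $(D,\bl(\dot\lambda))$ is a maximal Brauer pair of a $t$-block $b(\L,\lambda)$ of $\dot G$, with canonical character $\dot\lambda$.

Versions of the next statement, under various restrictions, appear in \cite{CE99,Eng13,Ros24}.

\begin{prop}\label{series}
Let $\chi\in\irr(\G^F)$.
\begin{enumerate}
\item We have $\chi\in\E(\G^F,(\L,\lambda))$ if and only if $\dot\chi$ lies in $b(\L,\lambda)$. There is exactly one $\G^F$-class of such pairs. We call them the \emph{supports} of $\chi$.
\item If $\M$ is $e$-split and $\chi$ occurs in $\R_\M^\G(\mu)$, then the supports of $\mu$ are supports of $\chi$. If $(\L,\lambda)$ is a support of $\chi$, then ${}^*\R_\L^\G(\chi)$ is a non-zero multiple of the sum of the $\n_\G(\L)^F$-orbit of $\lambda$.
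\item Let $\G\le\G'$ have the same derived subgroup, and let $\chi'$ lie over $\chi$ and have support $(\L',\lambda')$. Then $\chi$ has a support $(\L,\lambda)$ with $\lambda$ under $\lambda'$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\chi$ occurs in $\R_\M^\G(\mu)$ with $\M$ being $e$-split. By \eqref{dy}, linear independence and Brauer's second main theorem, we get $\bl(\dot\mu)^{\dot G}=\bl(\dot\chi)$. Taking successive Lusztig restrictions shows that $\dot\chi$ lies in some $b(\L,\lambda)$. The pair is unique up to conjugacy, since the maximal Brauer pairs of a block are conjugate.

Choose $y\in D$ with centralizer $\L$. Then $(y,\bl(\dot\lambda))$ is a major subsection, so the corresponding generalized decomposition number of $\dot\chi$ is non-zero \cite{Bra68}. The only character of $\bl(\dot\lambda)$ that is trivial on $D$ is $\dot\lambda$. By \eqref{dy}, it occurs in ${}^*\R_\L^\G(\dot\chi)$. This proves (i) and (ii).

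In (iii), the index of $\dot L\z(\dot L')$ in $\dot L'$ is prime to $t$. By the defect criterion above, the characters under $\lambda'$ are $e$-cuspidal. By (ii), they occur in the restriction of ${}^*\R_{\L'}^{\G'}(\chi')$ to $\L^F$, which is ${}^*\R_\L^\G(\chi'_{\G^F})$. All constituents of $\chi'_{\G^F}$ are $\L'^F$-conjugate, so the claim follows.
\end{proof}

\subsection{Isomorphisms of character triples}\label{sec:links}

We repackage the central isomorphisms of \cite{Spa17} so that they do not refer to an ambient group. Let $H'\le H$ be finite groups. Let $\A$ be a group of automorphisms of $H$ that stabilizes $H'$ and contains the conjugations by $H'$. Let $\chi\in\irr(H)$ and $\psi\in\irr(H')$ be afforded by $\D$ and $\D'$, and suppose that $\A_\chi=\A_\psi$. For $\alpha\in\A_\chi$, the operators $U$ with $U\D(h)=\D(\alpha(h))U$ for all $h$ form a line $\mathcal L_\alpha(\chi)$.

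\begin{defin}
A \emph{link} from $\chi$ to $\psi$ is a family of linear isomorphisms $\kappa:\mathcal L_\alpha(\chi)\to\mathcal L_\alpha(\psi)$, for $\alpha\in\A_\chi$, which is multiplicative and maps $\D(n)$ to $\D'(n)$ for all $n\in H'$.
\end{defin}

Suppose that $H\unlhd Y=HY'$, that $Y'\cap H=H'$, and that $Y'$ acts on $H$ through $\A_\chi$. If $\P$ is a projective representation of $Y$ associated with $\chi$, then $\P'=\kappa\circ\P_{Y'}$ is associated with $\psi$. It has the same factor set as $\P_{Y'}$, and the same scalars on $\c_{Y'}(H)$. When $\c_Y(H)\le Y'$, this is by definition a central isomorphism of character triples.

The rule $\P\otimes\mathcal Q\mapsto\P'\otimes\mathcal Q$ gives a bijection
\begin{equation}\label{up}
\irr(Y\mid\chi)\to\irr(Y'\mid\psi)
\end{equation}
that depends only on $\kappa$. It commutes with restriction to intermediate subgroups and with multiplication by linear characters of $Y/H$. It preserves defects if $\chi$ and $\psi$ have the same defect. For characters that are not invariant, we combine \eqref{up} with the Clifford correspondence.

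Links can be transported by automorphisms. By multiplicativity, transport by $\A_\chi$ fixes $\kappa$. Links pass to quotients by invariant central subgroups of the kernel. They also pass to direct products whose factors are permuted by $\A$, provided the links on the factors are obtained from one another by transport. Indeed, an intertwiner is then a tensor product of intertwiners composed with a permutation of the tensor factors, and we apply $\kappa$ in each factor.

\begin{lem}\label{linkup}
Let $H_0\unlhd H=H_0H'$ be $\A$-stable with abelian quotient. Let $\kappa_0$ be a link from $\chi_0\in\irr(H_0)$ to $\psi_0\in\irr(H_0\cap H')$, and suppose that $\chi_0$ extends to $H_{\chi_0}$. Then every $\chi\in\irr(H\mid\chi_0)$ is linked to its image $\psi$ under \eqref{up}.
\end{lem}

\begin{proof}
The Clifford correspondents of $\chi$ and $\psi$ are afforded by extensions $\D_1$ and $\D_1'=\kappa_0\circ\D_1$. Every $\alpha\in\A_\chi$ becomes, after multiplication by a conjugation from $H'$, an automorphism fixing $\chi_0$ and the character of $\D_1$. The same holds on the side of $\psi$.

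Let $\alpha$ fix $\chi_0$ and let $0\neq U\in\mathcal L_\alpha(\chi_0)$. Then $\alpha$ fixes the character of $\D_1$ if and only if $U$ intertwines $\D_1$, and this happens if and only if $\kappa_0(U)$ intertwines $\D_1'$. Hence $\A_\chi=\A_\psi$. Such a $U$ induces the intertwiner $\Ind\,U:h\otimes v\mapsto\alpha(h)\otimes Uv$. Define
\[\kappa(\D(n)\,\Ind\,U)=\D'(n)\,\Ind\,\kappa_0(U)\qquad(n\in H').\]
For $n\in H'_{\chi_0}$ we have $\Ind\,\D_1(n)=\D(n)$ and $\Ind\,\D_1'(n)=\D'(n)$. So $\kappa$ is well defined and multiplicative.
\end{proof}

\section{Parametrization for groups with connected centre}\label{sec:conn}

In this section and the next, $\G$ is simple and simply connected. Fix a primitive $e$-th root of unity $\zeta\in\mathbb C$. For an $e$-split Levi subgroup $\L$, let $V$ be the $q\zeta$-eigenspace of $F$ on $Y(\z^\circ(\L))\otimes\mathbb C$.

\begin{prop}\label{conn}
For the $e$-cuspidal pairs $(\wt\L,\wt\lambda)$ of $\wt\G$, with $R=W_{\wt\G}(\wt\L,\wt\lambda)^F$, there are bijections
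\[\irr(R)\to\E(\wt\G^F,(\wt\L,\wt\lambda)),\qquad\varphi\mapsto\wt\chi_{\wt\lambda,\varphi}.\]
The collection is stable under $\wt\G^FE$ and $\mathcal K$, and it satisfies the degree formula of Theorem \ref{A} (ii). Moreover $R$ is a reflection group on $V$ with no factor $G(3,3,3)$.
\end{prop}

\begin{proof}
We follow \cite[Section 3.1]{Ros22}. Let $J$ be the Jordan decomposition of \cite[Theorem 7.1]{DM90}. It is compatible with central translation, and with automorphisms by \cite[Theorem 3.1]{CS13}. Let $\wt\lambda$ lie in the series of $s$, and put $\H=\c_{\wt\G^*}(s)$ and $\L_s=\c_{\wt\L^*}(s)$.

By \cite[Proposition 1.10]{CE99}, the pair $(\L_s,J\wt\lambda)$ is a unipotent $e$-cuspidal pair of $\H$, and $\z^\circ(\L_s)$ and $\z^\circ(\wt\L^*)$ have the same Sylow $\Phi_e$-torus. Its relative Weyl group is equivariantly isomorphic to $R$ \cite[Corollary 3.3]{Ros22}. So the last assertion follows from the list of relative Weyl groups in \cite[Section 3]{BMM93}. The unipotent series has an equivariant parametrization satisfying the degree formula \cite[Theorem 3.4]{Ros22}. A pair in $\wt\G^FE\ltimes\mathcal K$ fixing $(\wt\L,\wt\lambda)$ induces a bijective endomorphism of $\H$ fixing $(\L_s,J\wt\lambda)$. So the proposition follows whenever
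\begin{equation}\label{comm}
J\bigl(\R_{\wt\L}^{\wt\G}(\wt\lambda)\bigr)=\pm\R_{\L_s}^{\H}(J\wt\lambda).
\end{equation}

By construction, $J$ is compatible with products, with quotients by central tori, and with induction from Levi subgroups whose duals contain $\H$. Hence the commutation of $J$ with Lusztig induction, for groups with connected centre, reduces to the case of a simple derived subgroup and an isolated non-central $s$. If all components of $\H$ have type $\mathbf A$, it holds because the characters involved are uniform. Outside type $\mathbf E$ it is \cite[Theorem 3.2]{Ros22}. For simple adjoint groups it follows from the Mackey formula by \cite[Theorem 4.7.5]{GM20}, except possibly in $\mathbf E_8$ with $\H$ of type $\mathbf E_7\mathbf A_1$ or $\mathbf E_6\mathbf A_2$. This also covers the only other case, $\mathbf D_6\mathbf A_1$ in $\mathbf E_7$. There $s$ is a central multiple of an $F$-stable involution of the derived subgroup, so up to a linear character the series is inflated from the adjoint group.

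It remains to treat the two cases in $\mathbf E_8$. Write $\H=\H_1\H_2$ with $\H_2$ of type $\mathbf A$. We identify characters through $J$ and suppress the usual signs. Call two unipotent characters of $\H_1^F$ \emph{twins} if they have the same uniform projection. Twins come in pairs and have the same degree.

Let $\Y$ be a maximal proper $F$-stable Levi subgroup of $\H_2$, and let $\K$ be dual to $\c_{\G^*}(\z^\circ(\Y))$. For a unipotent character $\rho\otimes\nu$ of $(\H_1\Y)^F$, the virtual characters $\R_\K^\G(\rho\otimes\nu)$ and $\rho\otimes\R_\Y^{\H_2}(\nu)$ have the same uniform projection. They have the same norm, by the Mackey formula and commutation in proper Levi subgroups. Now $\R_\Y^{\H_2}(\nu)$ is multiplicity free with uniform constituents. Each of these must therefore contribute exactly one constituent to $\R_\K^\G(\rho\otimes\nu)$, whose first factor is $\rho$ or its twin.

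All unipotent characters in type $\mathbf A$ are uniform. By transitivity and linearity, \eqref{comm} thus holds after twins are identified. Both of its sides have norm $|R|$. On the right, the multiplicities of two twins differ by at most $1$ unless one of them is itself the $\H_1$-component of $J\wt\lambda$, by \cite[Table 2]{BMM93}. In that last case they still differ by at most $1$, except when the relative Weyl group in $\H_2$ is $\mathfrak S_3$. Leaving this exception aside, the right side has minimal norm for its sums over twins, so the two sides differ only by interchanging twins. In the exception, $R=\mathfrak S_3$ and the sums over twins are $\pm1,\pm2,\pm1$. The left side is the sum of two virtual characters of norm $2$ as above, with scalar product $1$. So it again has three constituents and differs from the right side only by interchanging twins.

This gives a bijection with the correct degrees. Automorphisms fix all unipotent characters of $\H^F$. So those fixing $(\wt\L,\wt\lambda)$ act trivially on the series and on $\irr(R)$, and the bijection is equivariant.
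\end{proof}

\section{Stabilizers and extendibility}\label{sec:ext}

Fix an $e$-split Levi subgroup $\L$ of $\G$, and put
\[N=\n_\G(\L)^F,\qquad\wt N=\n_{\wt\G}(\L)^F,\qquad\wh N=(\G^FE)_\L .\]

\subsection{Characters of $e$-split Levi subgroups}

Suppose that a group $C$ acts on a path-connected space $U$ with base point $v$. Let $\pi_1(U,C)$ be the group of pairs $(x,\gamma)$, where $x\in C$ and $\gamma$ is a homotopy class of paths from $v$ to $xv$. It is an extension of $C$ by $\pi_1(U)$.

The next lemma combines Tits' lift of the braid group \cite{Tit66} with the paths in eigenspaces used by Brou\'e--Michel \cite{BM97}. Related twists appear in Sp\"ath's treatment of Sylow tori (see \cite{CS24}).

\begin{lem}\label{braid}
Let $C=(\G^F\wh E)_\L/\L^F$, and let $V^\circ$ be the complement in $V$ of the kernels of the roots outside $\L$. The map $\pi_1(V^\circ,C)\to C$ lifts to a homomorphism
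\[\rho:\pi_1(V^\circ,C)\to(\G^F\wh E)_\L\]
whose image contains $F$ and preserves a pinning of $\L$. In particular $\rho(\pi_1(V^\circ))\le\z(\L)^F$.
\end{lem}

\begin{proof}
Let $\T$ be the torus of the pinning of $\G$, let $W$ be its Weyl group, and let $Y=Y(\T)\otimes\mathbb C$. The group $\wh E$ acts linearly on $Y$ and preserves the fundamental chamber. Therefore $\pi_1(Y^{\rm reg},W\wh E)=B\rtimes\wh E$, where $B$ is the braid group of $W$. Tits' homomorphism maps this group to $\n_\G(\T)\wh E$, and sends the standard generators to the elements $n_\alpha(1)$.

The group $\L$ is conjugate to a standard Levi subgroup $\L_I$. Let $N_I$ be the stabilizer in $W\wh E$ of the set of root subgroups indexed by $I$. Write $Y=Y_I\oplus Y'$, where $Y_I$ is the fixed space of $W_I$ and $Y'$ is spanned by the coroots of $\L_I$. Let $Y_I^\circ$ be the set of points of $Y_I$ at which no root outside $\L_I$ vanishes. On any compact subset of $Y_I^\circ\times Y'^{\rm reg}$, the map $(v,v')\mapsto v+\epsilon v'$ takes values in $Y^{\rm reg}$ for small $\epsilon>0$. Take the base point of $Y_I^\circ$ in the closed fundamental chamber. We obtain a homomorphism
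\[B_I\rtimes\pi_1(Y_I^\circ,N_I)\to B\rtimes\wh E\to\n_\G(\T)\wh E\]
which is the standard one on $B_I$.

The image of $\pi_1(Y_I^\circ,N_I)$ thus permutes the $n_\alpha(1)$ with $\alpha\in I$. If one of its elements maps $x_\alpha(1)$ to $x_\beta(c)$, then $n_\beta(c)=n_\beta(1)$. This forces $c=1$, because $\G$ is simply connected. So the image preserves the pinning of $\L_I$.

The rational structure of $\L$ is described by an element $wF\in N_I$. Under this description $C=\c_{N_I}(wF)$, and $V$ is the $q\zeta$-eigenspace of $wF$ on $Y_I$. As $\L$ is $e$-split, $V^\circ=V\cap Y_I^\circ$ is non-empty. Move the base point to some $v\in V^\circ$, and let $\rho$ be the resulting homomorphism on $\pi_1(V^\circ,C)$.

The path $u\mapsto\exp(u\log(q\zeta))v$ defines an element $\phi$ above $wF$. It is central, since $C$ acts linearly. Write $\rho(\phi)=nF$. By Lang's theorem, conjugation by a suitable element of $\G$ carries $(\L_I,nF)$ to $(\L,F)$. It carries the centralizer of $nF$ in $\G\wh E$, which contains the image of $\rho$, to $\G^F\wh E$.
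\end{proof}

\begin{prop}\label{T}
There is an $\wh N$-stable transversal $\mathbb T$ of the $\wt\L^F$-orbits on $\irr(\L^F)$ such that each $\lambda\in\mathbb T$ has an extension $\Lambda(\lambda)$ to $\wh N_\lambda$.
\end{prop}

\begin{proof}
The group $L_0=[\L,\L]^F$ is a direct product of groups of fixed points of simple simply connected groups. By Lemma \ref{braid}, $\mathcal B=\pi_1(V^\circ,C)$ acts on it through a product $\Pi$ of wreath products of their groups of field and graph automorphisms. Theorem \ref{Ainfty} and tensor induction give a $\Pi$-stable transversal $\mathbb T_0$ of the $\wt\L^F$-orbits on $\irr(L_0)$, whose members extend to their stabilizers in $L_0\rtimes\Pi$.

Let $\mathbb T=\irr(\L^F\mid\mathbb T_0)$. This set is $\wh N$-stable. Each $\lambda_0\in\mathbb T_0$ extends to $\wt\L^F_{\lambda_0}$, so this group fixes every character of $\L^F$ over $\lambda_0$. Hence $\mathbb T$ is a transversal.

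Let $\lambda\in\mathbb T$ lie over $\lambda_0\in\mathbb T_0$, with Clifford correspondent $\lambda_1$. The group $\mathcal B_\lambda$ fixes $\lambda_0$ and its extension $\lambda_1$. It acts through $\Pi$ on the space of $\lambda_0$, and by Schur's lemma these operators also intertwine $\lambda_1$. By induction we obtain a representation $\D$ of $\L^F\rtimes\mathcal B_\lambda$ that extends $\lambda$ and is trivial on $P=\pi_1(V^\circ)$.

The central character of $\lambda$, composed with $\rho$, is a $\mathcal B_\lambda$-invariant linear character $\omega$ of $P$. The group $P$ is generated by meridians around the removed hyperplanes $H=\ker\alpha_H$. Choose numbers $c_H$, constant on $\mathcal B_\lambda$-orbits, such that $\exp(2\pi ic_H)$ is the value of $\omega$ on a meridian of $H$. The closed form $\sum c_H\,d\alpha_H/\alpha_H$ is $\mathcal B_\lambda$-invariant. Therefore
\[(x,\gamma)\longmapsto\exp\int_\gamma\sum_Hc_H\frac{d\alpha_H}{\alpha_H}\]
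is a linear character $\wh\omega$ of $\mathcal B_\lambda$ extending $\omega$.

Now $\D\otimes\wh\omega$ is trivial on $\{(\rho(y)^{-1},y)\mid y\in P\}$. This is the kernel of the surjection $\L^F\rtimes\mathcal B_\lambda\to(\G^F\wh E)_{\L,\lambda}$. As explained in Section \ref{sec:aut}, it follows that $\lambda$ extends to $\wh N_\lambda$.
\end{proof}

We choose $\Lambda$ to be $\wh N$-equivariant. Since $[N,\wt\L^F]\le\L^F$ and $\mathbb T$ is $N$-stable, we have:
\begin{equation}\label{rigid}
\text{two characters of $\L^F$ that are conjugate under both $N$ and $\wt\L^F$ are equal.}
\end{equation}

Let $\wt\lambda\in\irr(\wt\L^F)$ lie over $\lambda\in\mathbb T$, with Clifford correspondent $\lambda_1\in\irr(\wt\L^F_\lambda)$. Then $\wt N_{\wt\lambda}=\wt\L^FN_{\lambda_1}$. Realize $\lambda_1$ and $\Lambda(\lambda)$ on the space of $\lambda$. As in \cite[Lemma 2.11]{Spa12}, the product $\lambda_1\cdot\Lambda(\lambda)$ is a representation of $\wt\L^F_\lambda N_{\lambda_1}$. Then
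\begin{equation}\label{glue}
\wt\Lambda(\wt\lambda)=\Ind_{\wt\L^F_\lambda N_{\lambda_1}}^{\wt N_{\wt\lambda}}\bigl(\lambda_1\cdot\Lambda(\lambda)\bigr)
\end{equation}
extends $\wt\lambda$. The map $\wt\Lambda$ is equivariant for $\wh N$ and $\mathcal K$.

\subsection{Characters of the normalizer}

Let $\wt\lambda$ be $e$-cuspidal and lie over $\lambda\in\mathbb T$, and let $R$ be as in Proposition \ref{conn}. For $\varphi\in\irr(R)$ put
\[\wt\psi_{\wt\lambda,\varphi}=\Ind_{\wt N_{\wt\lambda}}^{\wt N}\bigl(\wt\Lambda(\wt\lambda)\varphi\bigr).\]

\begin{prop}\label{local}
The restriction of $\wt\psi_{\wt\lambda,\varphi}$ to $N$ is multiplicity free, and it has a distinguished constituent lying over $\lambda$.
\end{prop}

\begin{proof}
Put $K=\wh N_\lambda/\L^F$ and $W=N_\lambda/\L^F$. The group $R$ does not depend on the choice of $\wt\lambda$ over $\lambda$, so it is normal in $K$. The quotient $W/R$ embeds in $\irr(\wt\L^F_\lambda/\L^F)$, so it is abelian.

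We first show that $\varphi$ extends to $K_\varphi$. By Section \ref{sec:aut}, it suffices to extend it to its stabilizer in $\n_{\mathrm{GL}(V)}(R)$. By tensor induction we may assume that $R$ is irreducible on $V$. Then $\varphi$ extends to $R\,\mathbb C^\times$, and the extension has the same stabilizer. Since $R\ne G(3,3,3)$, the quotient $\n_{\mathrm{GL}(V)}(R)/R\,\mathbb C^\times$ is cyclic or isomorphic to $\mathfrak S_3$ (see \cite[Section 3]{BMM99}). All its subgroups have trivial Schur multiplier. So an extension $\wh\varphi$ to $K_\varphi$ exists.

By \eqref{glue} and Mackey's theorem, the restriction of $\wt\psi_{\wt\lambda,\varphi}$ to $N$ is the sum of the conjugates of
\[\Ind_{N_\lambda}^N\bigl(\Lambda(\lambda)\,\Ind_R^W\varphi\bigr)\]
under $\wt\L^F/\wt\L^F_\lambda$. These conjugates are disjoint by \eqref{rigid}. Each is multiplicity free, because $\varphi$ extends to $W_\varphi$ and $W/R$ is abelian.

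Since $\mathbb T$ is stable, the stabilizer in $\wh N$ of the set of constituents is $N\wh N_{\lambda,\varphi}$. The character of this group induced from $\Lambda(\lambda)\wh\varphi$ restricts to an irreducible constituent over $\lambda$. That constituent is distinguished.
\end{proof}

\subsection{Distinguished characters in a given series}

The following proposition supplies the global requirement of \cite[Definition 5.2]{Ros22}, for the same transversal as the local one.

\begin{prop}\label{global}
Let $\lambda\in\mathbb T$ be $e$-cuspidal, and let $O$ be a $\wt\G^F$-orbit meeting $\E(\G^F,(\L,\lambda))$. Then $O$ contains a distinguished character with support $(\L,\lambda)$.
\end{prop}

\begin{proof}
Let $A_\lambda$ be the image of $\wt\L^F_\lambda$ in $A$. By Proposition \ref{series} and \eqref{rigid}, taking supports gives an $AE_O$-equivariant map $O\to A/A_\lambda$. The class of $(\L,\lambda)$ is the origin, and it is fixed by $E_O$ because $\mathbb T$ is stable. Let $\chi_0\in O$ be distinguished. We are done in the following two situations.
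\begin{enumerate}[label=(\alph*)]
\item The origin is the only fixed point of $E_O$ on $A/A_\lambda$. Then $\chi_0$ has the right support.
\item The group $E_O$ is cyclic and acts trivially on $A$. Then all members of $O$ are distinguished.
\end{enumerate}

Suppose that $\G$ is not of type $\mathbf A$. If $|A|=2$, then $E$ is cyclic and (b) applies. If $|A|>2$, then the graph automorphisms act faithfully on $A$, so a subgroup of $E$ acting trivially on $A$ is cyclic. Situation (a) applies if $A=1$, if $|A|=3$ and $E_O$ acts non-trivially, or if $E_O$ induces an automorphism of order $3$ on $A$. So it remains to treat type $\mathbf A$, and type $\mathbf D$ with $|A|=4$ and $E_O$ inducing a group of order $2$ on $A$. We use the base change of Section \ref{sec:bc}, and put $b=b(\L,\lambda)$.

\smallskip
\emph{Type $\mathbf D$.} Here $p$ is odd and $A\simeq\z(\G)=\z(\G)^F$. Let $\gamma$ be the graph automorphism of order $2$ that acts on $A$ as $E_O$ does. Then $E_O\le\langle F_p,\gamma\rangle$, where $F_p$ is the field endomorphism. The subgroup $A_0=[A,\gamma]$ corresponds to the kernel $Z_0$ of $\mathrm{Spin}_{2n}\to\mathrm{SO}_{2n}$.

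An element $g\in\G$ with $g^{-1}F(g)\in Z_0$ normalizes the subgroup $\G^F\langle F_p,\gamma\rangle$ of $\G\wh E$, and acts trivially on its quotient by $\G^F$. Hence $A_0$ permutes the distinguished members of $O$. If $A_\lambda\not\le A_0$, then $A_0$ is transitive on $A/A_\lambda$ and we are done. So assume $A_\lambda\le A_0$.

We claim that $\lambda$ is fixed by an element $\gamma'\in\G^F\gamma$ that centralizes $\z^\circ(\L)$. The central character of $O$ is $E_O$-invariant, hence trivial on $Z_0$. So the semisimple label of $\lambda$ lifts to an $F$-stable element $s$ of the dual group $\mathrm{SO}_{2n}$. Let $U_\pm$ be the $\pm1$-eigenspaces of $s$ on the fixed space of $\z^\circ(\L^*)$ in the natural module.

A character $\wt\lambda$ over $\lambda$ is fixed by the character of $A$ with kernel $A_0$. Under Jordan decomposition this means that both $U_\pm$ are non-zero, and that $J\wt\lambda$ is fixed by the elements of $\mathrm O(U_+)^F\times\mathrm O(U_-)^F$ of determinants $(-1,-1)$. Since $J\wt\lambda$ is an outer tensor product, it is then fixed by a rational reflection of $U_+$. This reflection centralizes $s$ and $\z^\circ(\L^*)$. A dual automorphism $\gamma'$ centralizes $\z^\circ(\L)$, and by equivariance of $J$ it stabilizes the $\wt\L^F$-orbit of $\lambda$. As $\lambda\in\mathbb T$, the claim follows.

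Let $\wh\lambda$ be the restriction of $\Lambda(\lambda)$ to $\L^F\langle\gamma'\rangle$. It is invariant under the stabilizer of $(\L,\lambda)$ in $\G^F\langle F_p,\gamma\rangle$. In $\dot G\langle\gamma\rangle$, the centralizer of $D$ is $\dot L\langle\gamma'\rangle$. By Glauberman equivariance, the two extensions of $\dot\lambda$ to this centralizer are not conjugate in the normalizer of $D$. They therefore define maximal Brauer pairs of two distinct $t$-blocks covering $b$. So each character of $b$ has two extensions to $\dot G\langle\gamma\rangle$, one in each of these blocks.

Let $\chi\in O$ have support $(\L,\lambda)$. We have just shown that $\gamma$ fixes $\chi$. Write $\chi=\chi_0^a$. Since $E_O$ acts on $A$ through $\langle\gamma\rangle$, all of $E_O$ fixes $\chi$. Moreover $E_O$ fixes the $\G^F$-class of $(\L,\wh\lambda)$. So it fixes each of the two blocks, and hence each extension of $\dot\chi$. By the Glauberman correspondence, it fixes the extensions of $\chi$ to $\G^F\langle\gamma\rangle$. As $E_O/\langle\gamma\rangle$ is cyclic, $\chi$ is distinguished.

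\smallskip
\emph{Type $\mathbf A$.} Identify $E$ with the $r'$-part of $\wh E/\langle F^r\rangle$, so that $\wt\G^FE$ acts on $\dot G$. Since $D$ is abelian, the weights of $b$ are given by $\irr(\dot N\mid\dot\lambda)$, where $\dot N=\n_{\dot G}(\L)$. Consider the maps
\[\E(\G^F,(\L,\lambda))\to\irr(b)\cap\E(\dot G,t')\to\mathrm{IBr}(b)\to\irr(\dot N\mid\dot\lambda)\to\irr(N\mid\lambda),\]
defined as follows.

The outer two are Glauberman correspondences. All characters of $\dot N$ over $\dot\lambda$ are $F$-invariant, because there are fewer than $r$ of them. For the same reason, the Glauberman correspondence preserves the number of characters lying over an invariant character in an extension by a subgroup of $E$. As $E$ is abelian, it therefore preserves extendibility.

The second map exists because $\E(\dot G,t')$ is a basic set with unitriangular decomposition matrix when $t\nmid|\z(\dot G)|$ \cite{Gec91,Den17}. It is the unique bijection sending each character to a constituent of its reduction, so it is equivariant. That constituent has multiplicity one and $t\nmid|E|$. Hence the two characters define the same cohomology class on their stabilizer in $E$.

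The third map is given by the inductive blockwise Alperin weight condition, which holds for all simple groups of type $\mathbf A$ \cite{FLZ23}. It is an equivariant bijection under which the modular character triples are centrally isomorphic.

So the composite $\chi\mapsto\psi$ is injective and $(\wt\G^FE)_{(\L,\lambda)}$-equivariant. Moreover $\chi$ extends to $\G^FE_\chi$ if and only if $\psi$ extends to $\wh N_\psi$. Take $\chi\in O$ with support $(\L,\lambda)$. By Proposition \ref{local}, some $\wt\L^F_\lambda$-conjugate of $\psi$ is distinguished. The same conjugate of $\chi$ is then distinguished.
\end{proof}

\section{Proof of Theorem \ref{A}, Theorem \ref{B} and Corollary \ref{C}}\label{sec:main}

For a connected reductive group $\G$ and an $e$-split Levi subgroup $\L$, let $\mathcal G$ and $\mathcal N$ be the unions of the sets $\E(\G^F,(\L,\lambda))$ and $\irr(\n_\G(\L)^F\mid\lambda)$ over all $e$-cuspidal $\lambda$. A map $\mathcal G\to\mathcal N$ \emph{preserves supports} if it respects these two decompositions. Links are taken with respect to $\A=\aut(\G^F)_\L$.

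\begin{prop}\label{simple}
Let $\G$ be simple and simply connected. There is an $\A$-equivariant bijection $\Omega:\mathcal G\to\mathcal N$ that preserves supports and defects. There are links from $\chi$ to $\Omega(\chi)$, compatible with transport by $\A$, for which the bijections \eqref{up} for $\wt\G^F$ also preserve supports.
\end{prop}

\begin{proof}
We use Sp\"ath's construction \cite[Lemma 2.11]{Spa12}, as in \cite[Theorem 4.5]{Ros22}. By Proposition \ref{conn} and \eqref{glue}, the rule
\[\wt\Omega:\wt\chi_{\wt\lambda,\varphi}\mapsto\wt\psi_{\wt\lambda,\varphi}\]
is a well defined bijection that is equivariant for $\wh N\ltimes\mathcal K$. It preserves supports and defects, and hence also characters of $\z(\wt\G^F)$. By Proposition \ref{series} (iii), it induces an $\wh N$-equivariant bijection $O\mapsto O'$ between the $\wt N$-orbits on $\mathcal G$ and those on $\mathcal N$.

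Fix $O$, a character $\wt\chi$ over it, and $\wt\psi=\wt\Omega(\wt\chi)$. By Propositions \ref{local} and \ref{global}, there are distinguished characters $\chi\in O$ and $\psi\in O'$ belonging to the same $\lambda\in\mathbb T$. The characters $\wt\chi$ and $\wt\psi$ have multiplicity free restrictions and the same stabilizer in $\mathcal K$. Hence $\wt N_\chi=\wt N_\psi$. Since $\wh N_\chi=\wh N_O=\wh N_\psi$, both characters have stabilizer $\wt N_\chi\wh N_\chi$ in $\wt N\wh N$. They also have the same defect.

Let $\D_1$ and $\D_1'$ afford the Clifford correspondents of $\wt\chi$ and $\wt\psi$. Let $\D_2$ and $\D_2'$ extend the representations of $\chi$ and $\psi$ to $\G^FE_O$ and $\wh N_O$. Put
\[\kappa\bigl(\D_1(x)\D_2(y)\bigr)=\D_1'(x)\D_2'(y)\qquad(x\in\wt N_\chi,\ y\in\wh N_\chi).\]
This is well defined on automorphisms, because $\D_1$ and $\D_1'$ have the same scalars on $\z(\wt\G^F)$. By equivariance of $\wt\Omega$, conjugation by $y$ multiplies the characters of $\D_1$ and $\D_1'$ by the same linear character. So $\kappa$ is multiplicative, and it is a link. The bijection \eqref{up} maps $\wt\chi z$ to $\wt\psi z$ for $z\in\mathcal K$, so it agrees with $\wt\Omega$.

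Make this choice for one $O$ in each $\wh N$-orbit, set $\Omega(\chi)=\psi$, and transport by $\A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
First let $\G$ be semisimple and simply connected. An $F$-orbit of $d$ simple factors contributes a direct factor $\G_i^{F^d}$ to $\G^F$, for which $q$ and $e$ are replaced by $q^d$ and $e/\gcd(e,d)$. The group $\A$ permutes these direct factors. Apply Proposition \ref{simple} to one factor in each orbit, transport the result to the others, and take tensor products. This proves Proposition \ref{simple} for $\G$, with respect to a product of regular embeddings.

Its last assertion then holds for every regular embedding. Indeed, any two regular embeddings embed in a third \cite[Lemma 7.1]{Lus88}. The finite group of the third is the product of its centre with either of the first two, and central characters are respected both by supports and by \eqref{up}.

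Now let $\G$ be arbitrary. Let $G_0$ be the image in $\G^F$ of $\G_{\rm sc}^F$, where $\G_{\rm sc}$ is the simply connected cover of $[\G,\G]$. Then $G_0$ is normal with abelian quotient, and $\G^F=G_0\L^F$. Bijective endomorphisms of $\G$ lift to $\G_{\rm sc}$. So the bijection and the links for $\G_{\rm sc}^F$ descend to $G_0$. Applying \eqref{up} and Proposition \ref{series} (iii), we get an $\A$-equivariant, defect preserving bijection $\Omega:\mathcal G\to\mathcal N$. It commutes with multiplication by $\irr(\G^F/G_0)$. By Lemma \ref{linkup}, each $\chi$ is linked to $\psi=\Omega(\chi)$. By Proposition \ref{series} (i) we have $X_\chi=\G^F\n_{X_\chi}(\L)$, so the link yields the central isomorphism of the triples \eqref{triples}.

It remains to show that $\Omega$ preserves supports. We may inflate along an extension of $\G$ by a central torus, and so assume that $[\G,\G]=\G_{\rm sc}$. Choose a regular embedding $\G\le\wt\G$, a character $\chi_0$ of $G_0$ under $\chi$, and a character $\wt\chi$ over $\chi$. Their correspondents $\psi_0$ and $\wt\psi$ lie under and over $\psi$.

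Let $\wt\lambda$ be a support of $\wt\chi$; it lies under $\wt\psi$. By Proposition \ref{series} (iii), there is a support $\lambda$ of $\chi$ under $\wt\lambda$, and a support $\lambda_0$ of $\chi_0$ under $\lambda$. By Clifford's theorem, there is likewise a chain $\wt\lambda,\lambda',\lambda_0'$ with $\lambda'$ under $\psi$ and $\lambda_0'$ under $\psi_0$. The characters $\lambda_0$ and $\lambda_0'$ are $\wt\L^F$-conjugate. They are also $\n_{G_0}(\L)$-conjugate, since supports are preserved for $G_0$. By \eqref{rigid}, they are equal. The restriction of $\wt\lambda$ to $\L\cap G_0$ is multiplicity free, so $\lambda=\lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume that $\K=\G$. Put $L_0=\L\cap G_0$. Proposition \ref{T}, applied to the simple factors and transported between them, gives a transversal $\mathbb T$ in $\irr(L_0)$ with an extension map. After conjugating by diagonal automorphisms, every character of $L_0$ extends to its stabilizer in $\n_{G_0}(\L)$.

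In each $\L^F$-orbit on $\irr(L_0)$, choose one character together with such an extension, taking them from $\mathbb T$ whenever possible. By \eqref{rigid}, the construction \eqref{glue} gives for every $\lambda$ an extension $\Lambda(\lambda)$ to $\n_\G(\L)^F_\lambda$, and $\Lambda(\lambda\wh z)=\Lambda(\lambda)\wh z$. Define
\[I^\G_{(\L,\lambda)}(\eta)=\Omega^{-1}\Bigl(\Ind_{\n_\G(\L)^F_\lambda}^{\n_\G(\L)^F}\bigl(\Lambda(\lambda)\eta\bigr)\Bigr).\]
This is a bijection by Gallagher's theorem. Properties (ii) and (iii) follow from the corresponding properties of $\Omega$. Property (i) holds with $\delta_\sigma$ defined by $\Lambda(\lambda)^\sigma=\Lambda(\lambda)\delta_\sigma$.

If $\z(\G)$ is connected, then $\L^F$ induces all outer diagonal automorphisms of $G_0$. So every orbit meets $\mathbb T$. Also, modulo conjugation by $\L^F$, every $\sigma$ preserves $\mathbb T$ and its extension map. Hence $\delta_\sigma=1$.
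\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The group $\X^F$ acts on $\G^F$ through $\aut(\G^F)$. By Proposition \ref{series}, two members of $\E(\G^F,(\L,\lambda))$ are $\X^F$-conjugate only if they are conjugate under $\n_\X(\L)^F_\lambda$. Apply \eqref{up} and the Clifford correspondence to each pair $(\chi,\Omega(\chi))$. The resulting bijection preserves defects. It is equivariant because the links are compatible with transport.
\end{proof}

\section{Blocks}\label{sec:blocks}

From now on, all blocks are $\ell$-blocks. Block isomorphism of the triples \eqref{triples} adds two requirements to central isomorphism. First, a defect group of $\bl(\Omega(\chi))$ must have its centralizer in $X_\chi$ contained in $\n_{X_\chi}(\L)$. Secondly, the bijections \eqref{up} must be compatible with block induction for all intermediate subgroups.

\begin{ex}\label{counter}
Let $\G^F=\mathrm{SL}_3(4)$ and $\ell=3$, so that $e=1$. Let $\L^F\simeq\mathrm{GL}_2(4)=\z(\G^F)\times\mathrm{SL}_2(4)$, and let $\lambda$ be cuspidal of degree $3$. Then $\n_\G(\L)=\L$, and $\bl(\lambda)$ has defect group $\z(\G^F)$. The first requirement fails, so \cite[Condition C]{Ros22} is false for this pair.
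\end{ex}

\subsection{Lusztig induction and block induction}

Let $\H$ be connected reductive, let $Z$ be an $\ell$-subgroup of $\H^F$ lying in a torus, and let $\M=\c_\H^\circ(Z)$. Then $\c_{\H^F}(Z)/\M^F$ is an $\ell$-group. For a block $c$ of $\M^F$, we write $c^\H$ for the unique block $b$ of $\H^F$ with $\Br_Z(b)c=c$. This operation is transitive.

For an $\ell$-element $y$, let $d^yf$ be the function $u\mapsto f(yu)$ on the $\ell$-regular elements of $\c^\circ_\H(y)^F$, extended by zero. These maps commute with Lusztig restriction \cite[Theorem 21.4]{CE04}. Their use below follows the method of Cabanes and Enguehard.

We say that $\H$ satisfies (S) if each $e$-Harish-Chandra series of $\H^F$ lies in a single block. If $f$ is a non-zero block component of $\R_\L^\H(\lambda)$ for an $e$-cuspidal pair $(\L,\lambda)$, then Proposition \ref{series} (ii) gives
\begin{equation}\label{orbit}
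{}^*\R_\L^\H(f)=\langle f,f\rangle\sum\lambda',
\end{equation}
where $\lambda'$ runs over the $\n_\H(\L)^F$-orbit of $\lambda$.

\begin{lem}\label{BC}
Let $\M=\c^\circ_\H(Z)$ be an $e$-split Levi subgroup, where $Z\le\z(\M)^F_\ell$. Assume (S) for $\M$, and for all groups obtained from $\M$ by repeatedly taking connected centralizers of $\ell$-elements. Then for every $\mu\in\irr(\M^F)$, all constituents of $\R_\M^\H(\mu)$ lie in $\bl(\mu)^\H$.
\end{lem}

\begin{proof}
We use induction on $\dim\H$. Suppose that $\Phi=b\circ\R_\M^\H\circ c$ is non-zero for some blocks $b\ne c^\H$. Then $Z\not\le\z(\H)$.

Let $y\in\M^F$ be an $\ell$-element that is not central in $\H$. By Brauer's second main theorem, $d^y\circ\Phi^*$ is a sum of maps
\[c_y\circ{}^*\R_{\c_\M^\circ(y)}^{\c^\circ_\H(y)}\circ b_y\circ d^y\qquad\text{with }c_y^\M=c,\quad b_y^\H=b.\]
By transitivity, $c_y$ does not induce to $b_y$. So each of these maps vanishes, by the induction hypothesis.

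Let $\epsilon$ be the characteristic function of the set of elements whose $\ell$-part lies in $\z(\H)$. We have shown that $\Phi^*=\epsilon\Phi^*$. Multiplication by $\epsilon$ commutes with Lusztig induction and with block projections, and so does $d^1$. Hence $\Phi=\epsilon\Phi$.

For irreducible $\mu$, the function $\Phi(\mu)$ has a central character, so it is determined by $d^1\Phi(\mu)=\Phi(d^1\mu)$. The function $d^1\mu$ is a combination of functions $d^1\mu'$ with $\mu'$ trivial on $\z(\H)^F_\ell$. So we can choose $\mu\in\irr(c)$ that is trivial on $\z(\H)^F_\ell$ and has $\Phi(\mu)\neq0$.

Let $(\L,\lambda)$ be a support of $\mu$. By (S), all constituents of $\R_\L^\M(\lambda)$ lie in $c$. So the $b$-component of $\R_\L^\H(\lambda)$ is $f=\Phi(\R_\L^\M(\lambda))$. It is non-zero by Proposition \ref{series} (ii), and $f=\epsilon f$. By \eqref{orbit}, the restriction of $\sum\lambda'$ to $\z(\L)^F_\ell$ is a multiple of the regular character of $\z(\L)_\ell^F/\z(\H)^F_\ell$. Its constituents form a single orbit, and this orbit contains the trivial character. So the quotient is trivial. This contradicts $Z\le\z(\L)^F_\ell$ and $Z\not\le\z(\H)$.
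\end{proof}

\begin{lem}\label{S}
Let $[\G,\G]$ be simple and simply connected. Let $\mathcal S$ be the class consisting of
\begin{enumerate}[label=(\alph*)]
\item the connected reductive groups whose components are all of classical type, where rational type ${}^3\mathbf D_4$ is excluded if $\ell=3$; and
\item the proper $F$-stable Levi subgroups of $\G$.
\end{enumerate}
Then $\mathcal S$ is closed under taking connected centralizers of $\ell$-elements, and all its members satisfy \textup{(S)}.
\end{lem}

\begin{proof}
The class (a) is closed. A group in (b) but not in (a) has connected centre, one component of type $\mathbf E_6$, $\mathbf E_7$ or ${}^3\mathbf D_4$, and all other components of type $\mathbf A$. In such a group, a connected centralizer of an $\ell$-element is a Levi subgroup unless $\ell\le3$. If it is not a Levi subgroup, then its components are classical for $\ell=2$, and of type $\mathbf A$ for $\ell=3$. So $\mathcal S$ is closed.

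We prove (S) for $\H\in\mathcal S$ by induction on the number of roots. In case (a) we make two reductions. By inflation, we may assume that $[\H,\H]$ is simply connected. Next, embed $\H$ in a group $\H'$ with the same derived subgroup, chosen so as to remove exactly the $\ell$-part of $\z(\H)/\z^\circ(\H)$. Then $\H'^F$ induces an $\ell$-group of outer diagonal automorphisms. Each block of $\H^F$ contains a character from $\E(\H^F,\ell')$ \cite[Theorem 9.12]{CE04}, and the diagonal orbit of such a character has length prime to $\ell$. So all blocks of $\H^F$ are $\H'^F$-stable. By Proposition \ref{series} (iii), (S) for $\H'$ implies (S) for $\H$. Thus in all cases we may assume that $\ell\nmid|\z(\H):\z^\circ(\H)|$.

Let $(\L,\lambda)$ be an $e$-cuspidal pair with $\L\neq\H$. Suppose that $\L$ lies in a proper $e$-split Levi subgroup $\M$ with $\M=\c^\circ_\H(\z(\M)^F_\ell)$. Then the series lies in one block, by induction and Lemma \ref{BC}. For $\ell\ge5$ we can take $\M=\L$ \cite[Proposition 13.19]{CE04}.

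Let $\ell\le3$, so that $e\le2$. Choose a maximal torus of $\L$ containing a Sylow $\Phi_e$-torus. Choose a base that is permuted by $(-1)^{e-1}q^{-1}F$ and for which $\L$ is standard. For an orbit $I$ of simple roots outside $\L$, let $\M_I$ be the standard Levi subgroup obtained by deleting $I$. Let $n_I$ be the largest sum of the $I$-coefficients of a root.

Let $\xi\in\mathbb F^\times$ have order $4$ if $\ell=2$, and order $3$ if $\ell=3$. Consider the element of the adjoint torus on which the roots in $I$ take the value $\xi$ and the other simple roots take the value $1$. It is $F$-stable, and it lifts to an $\ell$-element of $\H^F$. Its connected centralizer is $\M_I$ whenever $n_I$ is smaller than the order of $\xi$. We have $n_I\le2$ in the classical types without triality, and $n_I\le3$ in type ${}^3\mathbf D_4$. This settles case (a).

In the remaining case, $\H$ is a Levi subgroup with connected centre, and $n_I\ge3$ for every $I$ outside $\L$. Inspection of the highest roots of $\mathbf D_4$, $\mathbf E_6$ and $\mathbf E_7$ shows that all components of $\L$ then have type $\mathbf A$. By \cite{Gec93}, $d^1\lambda$ is a combination of functions $d^1\nu$ with $\nu\in\irr(\bl(\lambda))\cap\E(\L^F,\ell')$.

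The group $\H\cap[\G,\G]$ also has connected centre, so we may replace $\H$ by it. By \cite[Theorem 3.4]{KM15}, which applies to Levi subgroups of simple simply connected groups at all primes, the constituents of all these $\R_\L^\H(\nu)$ lie in a single block. A component $f$ of $\R_\L^\H(\lambda)$ in any other block satisfies $d^1f=0$. Evaluating \eqref{orbit} at the identity gives $f=0$.
\end{proof}

\subsection{Proof of Theorem \ref{D}}

We correct the links by a linear character of Dade's ramification group \cite{Dad73}, in the spirit of \cite[Theorem 4.10]{Ros22}.

\begin{proof}[Proof of Theorem \ref{D}]
We may assume that $\L\ne\G$. Put $Z=\z(\L)^F_\ell$, $G=\G^F$ and $N=\n_\G(\L)^F$. Let $\chi$, $\psi=\Omega(\chi)$ and their link be as in Proposition \ref{simple}. Put $Y=X_\chi$ and $Y'=\n_Y(\L)$. The hypothesis gives $Y'=\n_Y(Z)$. Every defect group of $\bl(\psi)$ contains $Z$, so its centralizer in $Y$ lies in $Y'$. This is the first requirement.

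Let $\P$ and $\P'$ be the projective representations given by the link, scaled so that their common factor set $\alpha$ takes values in roots of unity. Let $u$ be a $G$-invariant integral combination of the elements of a coset $x\in Y/G$. Then $\P(u)$ is a scalar, and so is the value of $\P'$ on the part of $u$ supported in $\c_Y(Z)$. Let $\omega(u)$ and $\omega'(u)$ be the reductions of these scalars modulo a fixed prime above $\ell$. Since the Brauer homomorphism is multiplicative,
\[\omega(u)\omega(v)=\alpha(x,y)\,\omega(uv),\qquad\omega'(u)\omega'(v)=\alpha(x,y)\,\omega'(uv)\]
for $u$ of degree $x$ and $v$ of degree $y$. By Lemmas \ref{BC} and \ref{S} we have $\bl(\chi)=\bl(\lambda)^\G=\bl(\psi)^G$. So $\omega$ and $\omega'$ agree in degree $1$.

Taking powers of $u$, we see that $\omega(u)\ne0$ if and only if $\omega'(u)\ne0$. The degrees in which this happens form a normal subgroup $Y[b]/G$ of $Y/G$. Multiplying by a fixed $v$ of degree $x^{-1}$ with $\omega(v)\neq0$ shows that $\omega'(u)=\mu(x)\omega(u)$, where $\mu(x)$ does not depend on $u$. Thus $\mu$ is a $Y$-invariant linear character of $Y[b]/G$. It is trivial on $\c_Y(G)$, where $\P$ and $\P'$ have the same scalars. So $\mu(x)$ depends only on the outer automorphism induced by $x$.

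We claim that $\mu(x)=1$ if $x$ induces a diagonal automorphism. Choose a connected reductive group $\G'$ with derived subgroup $\G$ such that $\G'^F$ induces exactly the subgroup of $A$ generated by $x$. Such a group is obtained by amalgamating a torus along the preimage of that subgroup in $\z(\G)$. Under \eqref{up}, an extension $\chi'$ of $\chi$ to $\G'^F$ corresponds to an extension $\psi'$ of $\psi$. They have the same support, by the proof of Theorem \ref{B}. Lemmas \ref{BC} and \ref{S}, applied to $\G'$, give $\bl(\psi')^{\G'^F}=\bl(\chi')$. A $G$-invariant element supported on a coset inducing $x$ is central in the group algebra of $\G'^F$. So $\omega$ and $\omega'$ agree on it, which proves the claim.

Hence $\mu$ factors through an invariant character of a normal subgroup of the image of $Y$ in $E$. That image is abelian, or it is a subgroup of $\mathfrak S_3\times C$ with $C$ cyclic. In the second case its derived subgroup, if non-trivial, has order $3$ and is not central. In either case $\mu$ is trivial on the intersection with the derived subgroup. So its lift to characteristic zero extends to a linear character $\wh\mu$ of $Y/G\,\c_Y(G)$. Replace $\P'$ by $\wh\mu^{-1}\P'$. The triples remain centrally isomorphic, and now $\omega=\omega'$.

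Finally, let $G\le J\le Y$, and let $\P\otimes\mathcal Q$ be an irreducible representation of $J$. Its central character at a class sum $u=\sum u_x$ reduces to $\sum\omega(u_x)\mathcal Q(x)$. The central character of the block induced from that of $\P'\otimes\mathcal Q$ takes the value $\sum\omega'(u_x)\mathcal Q(x)$ at $u$. These are equal, which is the second requirement.
\end{proof}

\begin{thebibliography}{BMM99}
\small
\bibitem[Bra68]{Bra68} R. Brauer, On blocks and sections in finite groups II, \emph{Amer. J. Math.} 90 (1968).
\bibitem[BMM93]{BMM93} M. Brou\'e, G. Malle, J. Michel, Generic blocks of finite reductive groups, \emph{Ast\'erisque} 212 (1993).
\bibitem[BMM99]{BMM99} M. Brou\'e, G. Malle, J. Michel, Towards spetses I, \emph{Transform. Groups} 4 (1999).
\bibitem[BM97]{BM97} M. Brou\'e, J. Michel, Sur certains \'el\'ements r\'eguliers des groupes de Weyl et les vari\'et\'es de Deligne--Lusztig associ\'ees, in \emph{Finite reductive groups}, Birkh\"auser, 1997.
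\bibitem[Bro22]{Bro22} J. Brough, Characters of normalisers of $d$-split Levi subgroups in $\mathrm{Sp}_{2n}(q)$, arXiv:2203.06072.
\bibitem[BS20]{BS20} J. Brough, B. Sp\"ath, On the Alperin--McKay conjecture for simple groups of type A, \emph{J. Algebra} 558 (2020).
\bibitem[CE99]{CE99} M. Cabanes, M. Enguehard, On blocks of finite reductive groups and twisted induction, \emph{Adv. Math.} 145 (1999).
\bibitem[CE04]{CE04} M. Cabanes, M. Enguehard, \emph{Representation theory of finite reductive groups}, Cambridge Univ. Press, 2004.
\bibitem[CS13]{CS13} M. Cabanes, B. Sp\"ath, Equivariance and extendibility in finite reductive groups with connected center, \emph{Math. Z.} 275 (2013).
\bibitem[CS17a]{CS17a} M. Cabanes, B. Sp\"ath, Equivariant character correspondences and inductive McKay condition for type A, \emph{J. reine angew. Math.} 728 (2017).
\bibitem[CS17b]{CS17b} M. Cabanes, B. Sp\"ath, Inductive McKay condition for finite simple groups of type C, \emph{Represent. Theory} 21 (2017).
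\bibitem[CS19]{CS19} M. Cabanes, B. Sp\"ath, Descent equalities and the inductive McKay condition for types B and E, \emph{Adv. Math.} 356 (2019).
\bibitem[CS24]{CS24} M. Cabanes, B. Sp\"ath, The McKay conjecture on character degrees, arXiv:2410.20392.
\bibitem[Cot26]{Cot26} S. Cotner, Base change and the Mackey formula in Deligne--Lusztig theory, arXiv:2609.22331.
\bibitem[Dad73]{Dad73} E. C. Dade, Block extensions, \emph{Illinois J. Math.} 17 (1973).
\bibitem[Den17]{Den17} D. Denoncin, Stable basic sets for finite special linear and unitary groups, \emph{Adv. Math.} 307 (2017).
\bibitem[DM90]{DM90} F. Digne, J. Michel, On Lusztig's parametrization of characters of finite groups of Lie type, \emph{Ast\'erisque} 181--182 (1990).
\bibitem[Eng13]{Eng13} M. Enguehard, Towards a Jordan decomposition of blocks of finite reductive groups, arXiv:1312.0106.
\bibitem[FLZ23]{FLZ23} Z. Feng, Z. Li, J. Zhang, Morita equivalences and the inductive blockwise Alperin weight condition for type A, \emph{Trans. Amer. Math. Soc.} 376 (2023).
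\bibitem[Gec91]{Gec91} M. Geck, On the decomposition numbers of the finite unitary groups in non-defining characteristic, \emph{Math. Z.} 207 (1991).
\bibitem[Gec93]{Gec93} M. Geck, Basic sets of Brauer characters of finite groups of Lie type II, \emph{J. London Math. Soc.} 47 (1993).
\bibitem[GM20]{GM20} M. Geck, G. Malle, \emph{The character theory of finite groups of Lie type}, Cambridge Univ. Press, 2020.
\bibitem[Isa76]{Isa76} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.
\bibitem[KM15]{KM15} R. Kessar, G. Malle, Lusztig induction and $\ell$-blocks of finite reductive groups, \emph{Pacific J. Math.} 279 (2015).
\bibitem[Lus88]{Lus88} G. Lusztig, On the representations of reductive groups with disconnected centre, \emph{Ast\'erisque} 168 (1988).
\bibitem[MS16]{MS16} G. Malle, B. Sp\"ath, Characters of odd degree, \emph{Ann. of Math.} 184 (2016).
\bibitem[Ros22]{Ros22} D. Rossi, Inductive local-global conditions and generalized Harish-Chandra theory, arXiv:2204.10301.
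\bibitem[Ros23]{Ros23} D. Rossi, A local-global principle for unipotent characters, arXiv:2301.05151.
\bibitem[Ros24]{Ros24} D. Rossi, Counting conjectures and $e$-local structures in finite reductive groups, \emph{Adv. Math.} 436 (2024).
\bibitem[Sp\"a12]{Spa12} B. Sp\"ath, Inductive McKay condition in defining characteristic, \emph{Bull. London Math. Soc.} 44 (2012).
\bibitem[Sp\"a17]{Spa17} B. Sp\"ath, A reduction theorem for Dade's projective conjecture, \emph{J. Eur. Math. Soc.} 19 (2017).
\bibitem[Sp\"a23]{Spa23} B. Sp\"ath, Extensions of characters in type D and the inductive McKay condition, II, arXiv:2304.07373.
\bibitem[Tit66]{Tit66} J. Tits, Normalisateurs de tores I, \emph{J. Algebra} 4 (1966).
\end{thebibliography}

\end{document}
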